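\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sg}{\operatorname{sg}}

\begin{document}

\title[Alternating-sign Moran measures without boundedness]
{Spectrality of alternating-sign Moran measures without boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

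\begin{abstract}
Let $b_k\geq n_k\geq2$ be integers, and let $\mu$ be the equal-weight Moran
measure of the maps $x\mapsto(-1)^db_k^{-1}(x+d)$, $0\leq d<n_k$. Luo, Mao and
Liu characterized the spectrality of $\mu$ when $\{b_k\}$ is bounded and
$4\mid n_k$. We characterize it for arbitrary even $n_k\geq4$, with no growth
condition. Their divisibility conditions remain necessary. They are sufficient
except for an explicit family of systems, described by the convergence of
$\sum1/n_k$ and by the residues modulo $3$ of the levels at which
$b_k\neq n_k$. For bounded $\{b_k\}$ we give a complete criterion for all even
$n_k$, including $n_k=2$. Finally, $\mu$ is not spectral if $n_1$ and $n_2$ are
odd, and an alternating-sign self-similar measure with an odd number of
consecutive digits is never spectral. This answers a question of Liu and Wang.
\end{abstract}

\maketitle

\section{Introduction}

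Write $e(x)=e^{2\pi ix}$ and $e_\lambda(x)=e(\lambda x)$. A Borel probability
measure $\mu$ on $\R$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis
$\{e_\lambda:\lambda\in\Lambda\}$, and such a set $\Lambda$ is a
\emph{spectrum} of $\mu$. The notion goes back to Fuglede \cite{Fuglede}, who
considered Lebesgue measure on a set. Singular non-atomic examples were
discovered by Jorgensen and Pedersen \cite{JP}. It is now known that every
Hadamard triple generates a spectral self-affine measure \cite{LW,DHL}, and the
spectral self-similar measures with consecutive digits have been classified
\cite{Dai,DaiHeLau}.

In a Moran construction the maps change with the level. The spectral theory of
these measures was begun by Strichartz \cite{Strichartz}. For $n_k$ consecutive
digits and positive ratios $b_k^{-1}$, the condition $n_k\mid b_k$ $(k\geq2)$
is sufficient by An and He \cite{AnHe} and necessary by Deng and Li
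\cite{Deng2022} and An, Li and Zhang \cite{ALZ}. No boundedness assumption is
needed in that setting. Two-point digit sets were treated in
\cite{Deng2023,CDLW}, and general completeness criteria were developed in
\cite{AFL,LMW}.

Ratios of both signs were introduced into the subject by Wu and Liu
\cite{WuLiu}. Wu \cite{Wu} proved that for even $n$ the self-similar measure of
the maps $(-1)^d\rho(x+d)$, $0\leq d<n$, is spectral exactly when $\rho^{-1}$
is an integer multiple of $n$. Liu and Wang \cite{LiuWang} extended this to
other periodic sign patterns and asked what happens for odd $n$. They proved
non-spectrality when $\rho^{-1}$ is an integer coprime to $n$. The Moran
version of the problem is due to Luo, Mao and Liu \cite{LML}.

\begin{Def}
Let $b_k\geq n_k\geq2$ $(k\geq1)$ be integers, and put
$\phi_{k,d}(x)=(-1)^db_k^{-1}(x+d)$ for $d\in D_{n_k}$, where
$D_n=\{0,1,\dots,n-1\}$. By \cite{LML} there is a unique sequence of
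probability measures $\mu_k$ on $[-1,1]$ such that
\[
 \mu_k=\frac1{n_k}\sum_{d\in D_{n_k}}(\phi_{k,d})_\#\mu_{k+1},\qquad k\geq1.
\]
The \emph{alternating-sign Moran measure} of the system is $\mu=\mu_1$.
\end{Def}

For bounded $\{b_k\}$ and even $n_k$, it is shown in \cite{LML} that $\mu$ is
spectral if
\begin{equation}\label{div}
 2\mid b_2,\qquad n_2\mid2b_2,\qquad n_k\mid b_k\quad(k\geq3),
\end{equation}
and that the converse holds if moreover $4\mid n_k$ for all $k$. In view of the
case of positive ratios, one might expect boundedness to be a technical
assumption. It is not, and we determine exactly when it matters.

\begin{Def}\label{def-exc}
The system is \emph{exceptional} if there is a residue $j$ modulo $3$ such that
\[
 b_k=n_k\ \text{ for all large }k\not\equiv j\pmod3,\qquad
 \sum_{k\not\equiv j\ (\mathrm{mod}\ 3)}\frac1{n_k}<\infty,
\]
and at least one of the following holds:
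\begin{enumerate}
\item[(E1)] $b_k=n_k$ for all large $k$;
\item[(E2)] $\sum_{k\geq1}1/n_k<\infty$.
\end{enumerate}
\end{Def}

\begin{theorem}\label{main1}
Let every $n_k$ be even and at least $4$. Then $\mu$ is spectral if and only if
\eqref{div} holds and the system is not exceptional.
\end{theorem}

For example, $b_k=n_k=4k$ gives a spectral measure, while $b_k=n_k=2^{k+1}$
does not. In the second example, doubling $b_k$ at every fourth level makes the
measure spectral, but doubling it at every third level does not.

When $n_k=2$ is allowed, \eqref{div} has to be replaced by finer conditions.
Let $v_q$ be the $q$-adic valuation on $\mathbb Q$. For even $n_k$ put
$p_k=n_k/2$, $B_k=b_1\cdots b_k$ and $V_k=v_2(B_k)$, and for $k\geq2$ put
\[
 c_k=(n_{k-1}-1)b_k-1,\qquad s_k=V_k-v_2(c_k).
\]
Note that $\gcd(b_k,c_k)=1$, and that $c_k$ is odd exactly when $b_k$ is even.
Numerators always refer to fractions in lowest terms.

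\begin{theorem}\label{main2}
Let every $n_k$ be even. If $\mu$ is spectral, then the system is not
exceptional and
\begin{enumerate}
\item[(A1)] the integers $s_k$, $k\geq2$, are pairwise distinct;
\item[(A2)] $p_l\mid B_l/B_k$ whenever $1\leq k<l$ and $p_k>1$;
\item[(A3)] $p_l$ divides the numerator of $c_kB_l/(2B_k)$ whenever $k\geq2$,
$l\geq1$ and $s_k<V_l$.
\end{enumerate}
The converse holds if $\{v_2(c_k)\}$ is bounded, and also if $n_k=2<b_k$ for
only finitely many $k$. In particular, if $\{b_k\}$ is bounded, then $\mu$ is
spectral if and only if \textup{(A1)--(A3)} hold.
\end{theorem}

Thus $\mu$ is spectral when $(n_k,b_k)$ equals $(2,12)$ for odd $k$ and $(6,7)$
for even $k$, although $6\nmid7$. If all $n_k=2$ and $\{b_k\}$ is bounded, the
criterion reduces to (A1), which in that case follows from
\cite{Deng2023,CDLW}, as observed in \cite{LML}. Our last result concerns odd
numbers of digits, where $\widehat\mu$ has no product formula.

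\begin{theorem}\label{main3}
\begin{enumerate}[(i)]
\item If $n_1$ and $n_2$ are odd, then $\mu$ is not spectral.
\item Let $n\geq3$ be odd and $0<\rho<1$. The equal-weight self-similar measure
of the maps $(-1)^d\rho(x+d)$, $d\in D_n$, is not spectral.
\end{enumerate}
\end{theorem}

Part (ii) answers the question of Liu and Wang, and together with \cite{Wu} it
completes the classification of these self-similar measures. Two cases are not
settled here. The first consists of the even systems with $\{v_2(c_k)\}$
unbounded and $n_k=2<b_k$ infinitely often, where the converse in Theorem
\ref{main2} can fail (Remark \ref{rem-lag}). The second consists of the systems
of mixed parity not covered by Theorem \ref{main3}.

For even $n_k$ we start from the reduction in \cite{LML} to a convolution of
uniform measures on arithmetic progressions. We show that any two factors of
such a convolution, if it is spectral, satisfy a divisibility relation. This
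gives (A1)--(A3). Completeness is then governed by a random walk on the circle.
Expressing completeness through a path measure is a known idea, see \cite{DJ}.
In our walk the paths that escape every frequency carry signs that obey
$\sigma_k=\sigma_{k-1}\sigma_{k-2}$, and the period of this recursion is the
source of the modulus $3$. For odd $n_k$ we use the fact that orthogonality
forces a certain Gram matrix to be real.

Section \ref{s2} contains preliminaries. Section \ref{s3} derives the arithmetic
conditions, and Section \ref{s4} analyzes the random walk. Theorems \ref{main1}
and \ref{main2} are proved in Section \ref{s5}, and Theorem \ref{main3} in
Section \ref{s6}.

\section{Preliminaries}\label{s2}

Measures on $\R$ are compactly supported probability measures, and
$\widehat\omega(t)=\int e(tx)\,d\omega(x)$. A set $\Lambda$ is
\emph{orthogonal} for $\omega$ if $\widehat\omega(\lambda-\lambda')=0$ for all
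distinct $\lambda,\lambda'\in\Lambda$. Put
$Q_{\Lambda,\omega}(t)=\sum_{\lambda\in\Lambda}|\widehat\omega(t+\lambda)|^2$.

\begin{theorem}[\cite{JP}]\label{JP}
If $\Lambda$ is orthogonal for $\omega$, then $Q_{\Lambda,\omega}$ is continuous
and at most $1$. The set $\Lambda$ is a spectrum of $\omega$ if and only if
$Q_{\Lambda,\omega}\equiv1$.
\end{theorem}

In particular, the spectra of $\omega$ depend only on $|\widehat\omega|$,
translates of spectra are spectra, and dilation preserves spectrality. We also
need L\'evy's conditional Borel--Cantelli lemma in the following form.

\begin{Lem}[{\cite[Chapter VII]{Doob}}]\label{Levy}
Let $X_k\geq0$ be uniformly bounded random variables adapted to a filtration
$\{\cF_k\}$. Almost surely, $\sum X_k<\infty$ if and only if
$\sum\E[X_k\mid\cF_{k-1}]<\infty$.
\end{Lem}

From here to the end of Section \ref{s5}, every $n_k$ is even. For $x>0$ and
$N\geq1$, let $[x,N]$ denote the uniform measure on $x^{-1}D_N$. The modulus of
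its Fourier transform is $|\sin(\pi Nt/x)/(N\sin(\pi t/x))|$. This function is
periodic under $G$ and has zero set $H\setminus G$, where
\[
 G=x\Z,\qquad H=(x/N)\Z.
\]
In any coset of $H$, its squares at the $N$ cosets of $G$ add up to $1$. Define
\[
 \eta_k=[B_k/2,\,p_k]\quad(k\geq1),\qquad \tau_k=[B_k/c_k,\,2]\quad(k\geq2).
\]
We call these the \emph{factors of level $k$}, omitting $\eta_k=\delta_0$ when
$p_k=1$. Let $\nu$ be the convolution of all the factors. For $k\geq2$, let
$\omega_k$ be the convolution of the factors of level at least $k$, dilated by
$B_{k-1}$. Finally, put
\[
 m_k(u)=\frac{\sin\pi n_ku}{p_k\sin2\pi u},\qquad
 W_k(u)=m_k(u)^2\cos^2(\pi c_ku),\qquad h_k=|\widehat\omega_k|,
\]
so that
\begin{equation}\label{hrec}
 h_k(b_ku)^2=W_k(u)\,h_{k+1}(u)^2 .
\end{equation}
The next lemma is the reduction of \cite[Section 4]{LML} in our normalization.

\begin{Lem}
The function $g_k(t)=e(t/(2b_k))\widehat\mu_k(t)$ is real, and
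\begin{equation}\label{grec}
 g_k(b_ku)=m_k(u)\cos(\pi c_{k+1}u/b_{k+1})\,g_{k+1}(u).
\end{equation}
Consequently $|\widehat\mu|=|\widehat\nu|$ and
$h_k(t)=|\cos(\pi c_kt/b_k)g_k(t)|$.
\end{Lem}

\begin{proof}
Summing over even and odd digits separately gives
\[
 \widehat\mu_k(b_ku)
 =e(-u/2)\,m_k(u)\re\bigl[e((n_k-1)u/2)\widehat\mu_{k+1}(u)\bigr].
\]
So every $g_k$ is real, and \eqref{grec} follows. Now iterate \eqref{grec},
noting that $g_k(t)\to1$ as $t\to0$, uniformly in $k$.
\end{proof}

We shall use the elementary fact that
\begin{equation}\label{cos}
 \tfrac16\leq|y-y'|\leq\tfrac56\quad\Longrightarrow\quad
 \max\{|\cos\pi y|,|\cos\pi y'|\}\geq\sin\tfrac\pi{12}>\tfrac14 .
\end{equation}

\begin{Lem}\label{lower}
\begin{enumerate}[(i)]
\item If $|t|\leq3b_k/(8n_k)$, then $g_k(t)\geq1/11$.
\item If $n_k=2$ and $|u|\leq3/8$, then $h_{k+1}(u)\geq1/30$.
\item If $k\geq2$ and $n_k=2<b_k$, then for every $t$ there is $l\in\Z$ with
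$h_k(t+l)\geq1/120$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The function $g_{k+1}$ is the Fourier transform of a symmetric measure
supported in $[-1,\infty)$, hence in $[-1,1]$. For $u=t/b_k$ we have
$|n_ku|\leq3/8$ and $|u|\leq3/16$. So in \eqref{grec} the first factor is at
least $2/\pi$, and each of the other two is at least $\cos(3\pi/8)$.

(ii) Here $h_{k+1}(u)=\cos(\pi(1-b_{k+1}^{-1})u)\,g_{k+1}(u)\geq\cos(3\pi/8)/11$.

(iii) The set $(t+\Z)/b_k$ contains two points of $[-1/3,1/3]$ at distance
$\lfloor b_k/3\rfloor/b_k\in[1/6,1/3]$. On this set,
$W_k(u)=\cos^2\pi((n_{k-1}-1)t-u)$. Apply \eqref{cos}, (ii) and \eqref{hrec}.
\end{proof}

\section{Arithmetic conditions for spectrality}\label{s3}

A \emph{transversal} for $G\subset H$ is a set $\cS\subset\R$ whose intersection
with each coset of $H$ is exactly one coset of $G$. The following lemma is a
form of the decomposition used in \cite{Deng2022} and \cite[Section 5]{LML};
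see also \cite{Zhou}. We need it for an arbitrary factor and with no
boundedness assumption, so we include the proof.

\begin{Lem}\label{remove}
Let $\Lambda$ be a spectrum of $[x,N]*\omega$. Then $\Lambda\cap\cS$ is a
spectrum of $\omega$ for every transversal $\cS$. If $\Lambda$ meets a coset of
$H$, then it meets every coset of $G$ contained in it.
\end{Lem}

\begin{proof}
No difference of two points of $\cS$ lies in $H\setminus G$, so
$\Lambda\cap\cS$ is orthogonal for $\omega$. Let $X$ run over the cosets of $H$
that meet $\Lambda$, and let $C$ run over the cosets of $G$. Put
$Q_C=Q_{\Lambda\cap C,\omega}$, and let $w_C(t)$ be the squared modulus of the
Fourier transform of $[x,N]$ on $t+C$. Then
\[
 1=\sum_X\sum_{C\subset X}w_C(t)Q_C(t)\leq\sum_X\max_{C\subset X}Q_C(t)\leq1,
\]
where the last inequality holds because the maximizing cosets lie in a
transversal. Outside a countable set of $t$, all these $w_C(t)$ are positive.
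For such $t$, the number $Q_C(t)$ is the same for all $C\subset X$, and
$Q_{\Lambda\cap\cS,\omega}(t)=1$. Both statements extend to every $t$ by
continuity, and the lemma follows.
\end{proof}

For rational $x,x'$, write $[x,N]\prec[x',N']$ if $N'$ divides the numerator of
$x'/x$. This means that $v_q(x)\leq v_q(x'/N')$ for every prime $q\mid N'$.
Comparing valuations, we see that it is also equivalent to $H'\subset G+G'$,
where $G'\subset H'$ are the groups of $[x',N']$.

\begin{Lem}\label{two}
Let $\alpha=[x,N]$ and $\alpha'=[x',N']$ with $x,x'$ rational. If
$\alpha*\alpha'*\omega$ is spectral for some $\omega$, then
$\alpha\prec\alpha'$ or $\alpha'\prec\alpha$.
\end{Lem}

\begin{proof}
Suppose that neither $H$ nor $H'$ is contained in $G+G'$. Choose
$y\in H'\setminus(G+G')$, so that $G$ and $y+G'$ are disjoint. Since
$H\not\subset G+G'$, every coset of $H$ contains a coset of $G$ that misses
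$y+G'$. Hence there is a transversal $\cS$ for $G\subset H$ with
\[
 \cS\cap H=G,\qquad \cS\cap(y+G')=\varnothing.
\]
In the same way there is a transversal $\cS'$ for $G'\subset H'$ with
\[
 \cS'\cap H'=y+G',\qquad \cS'\cap G=\varnothing.
\]
Then $\cS\cap\cS'$ is disjoint from $H\cup H'$. Let $\Lambda\ni0$ be a spectrum
of $\alpha*\alpha'*\omega$. By Lemma \ref{remove}, applied twice,
$\Gamma=\Lambda\cap\cS\cap\cS'$ is a spectrum of $\omega$. But every
$\lambda\in\Gamma$ is nonzero and satisfies
$\widehat\alpha(\lambda)\widehat{\alpha'}(\lambda)\neq0$, so
$\widehat\omega(\lambda)=0$. Thus $Q_{\Gamma,\omega}(0)=0$, a contradiction.
\end{proof}

\begin{Prop}\label{necA}
If $\mu$ is spectral, then \textup{(A1)--(A3)} hold.
\end{Prop}

\begin{proof}
For the factors of $\nu$, the definition of $\prec$ gives
\begin{equation}\label{relations}
\begin{aligned}
 \tau_k\prec\tau_l&\iff s_k<s_l,&\qquad
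 \eta_l\prec\tau_k&\iff V_l\leq s_k,\\
 \eta_k\prec\eta_l&\iff k<l\text{ and }p_l\mid B_l/B_k.
\end{aligned}
\end{equation}
Also, $\tau_k\prec\eta_l$ if and only if $p_l$ divides the numerator of
$c_kB_l/(2B_k)$. Apply Lemma \ref{two} to each pair of factors.
\end{proof}

\begin{Lem}\label{eventually}
Assume \textup{(A2)} and \textup{(A3)}. If $n_k=2<b_k$ for only finitely many
$k$, then $n_k\mid b_k$ for all large $k$.
\end{Lem}

\begin{proof}
This is clear if $p_k=1$ for all large $k$. Otherwise choose $k_1\geq2$ with
$p_{k_1}>1$ such that $p_k=1$ implies $b_k=2$ for $k\geq k_1$. Let $l>k_1$.
Apply (A2) with the last $k<l$ for which $p_k>1$. It shows that the odd part of
$p_l$ divides $b_l$, and that $p_l\mid b_l$ if $p_{l-1}>1$.

Suppose that $b_l$ is odd. Then $p_l>1$ and $s_l<V_l$, so (A3) gives
$p_l\mid c_l/2$. Thus $p_l$ is coprime to $b_l$. It follows that $p_l$ is a
power of $2$ and that $p_{l-1}=1$, whence $b_{l-1}=2$. If $b_i$ is even for some
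$2\leq i<l-1$, take the largest such $i$. Then $s_i=V_l-1$ and
$c_iB_l/(2B_i)$ is an odd integer, contrary to (A3). Hence $b_l$ is odd for at
most one $l>k_1$.

For large $l$ we therefore have $s_{l-1}=V_{l-1}<V_l$, and (A3) gives
$p_l\mid c_{l-1}b_l/2$ with $c_{l-1}$ odd. So $v_2(n_l)\leq v_2(b_l)$, and
$n_l\mid b_l$.
\end{proof}

\section{A random walk on the circle}\label{s4}

In this section $k_0\geq2$, and for all $k\geq k_0$ we assume that
\begin{equation}\label{standing}
 n_k\mid b_k,\qquad\text{and}\qquad b_k=2\ \text{ if }\ n_k=2 .
\end{equation}
Call the level $k$ \emph{tight} if $b_k=n_k$, and \emph{free} otherwise. Since
$c_k$ is odd, $W_k(u)+W_k(u+\frac12)=m_k(u)^2$. Hence the values of $W_k$ on a
coset of $n_k^{-1}\Z/\Z$ add up to $1$.

Fix $u_{k_0-1}\in\R/\Z$ and define $u_k\in\R/\Z$, $k\geq k_0$, as follows. The
solutions of $b_ku=u_{k-1}$ form $b_k/n_k$ cosets of $n_k^{-1}\Z/\Z$. First
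select one of these cosets, $Y_k$. Then choose $u_k\in Y_k$ with probability
$W_k(u_k)$. Under a \emph{deterministic rule}, $Y_k$ is a function of the past.
Under the \emph{uniform rule}, it is selected uniformly at random.

We represent $u_k$ in $(-\frac12,\frac12]$. Let $\sg e(u)=1$ for
$-\frac14<u\leq\frac14$, and let $\sg=-1$ on the rest of the unit circle. Then
$|z-\sg z|\leq|1-z^2|$. Put
\[
 z_k=e(u_k),\quad \zeta_k=z_k^{n_k},\quad \sigma_k=\sg z_k,\quad
 d_k=|1-z_k^2|^2,\quad \varepsilon_k=\frac{|1-\zeta_k|^2}{p_k}\leq\frac8{n_k}.
\]
Selecting $Y_k$ amounts to selecting $\zeta_k$ among the $(b_k/n_k)$-th roots of
$z_{k-1}$. In particular, $\zeta_k=z_{k-1}$ at a tight level. Let $\cF_k$ be the
$\sigma$-algebra generated by the walk up to time $k$, and let $\cG_k$ be
generated by $\cF_{k-1}$ and $\zeta_k$. Call step $k$ \emph{regular} if
$\sigma_k=\sigma_{k-1}\sg\zeta_{k-1}$. If $k-1\geq k_0$ is tight, this says that
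$\sigma_k=\sigma_{k-1}\sigma_{k-2}$.

\begin{Lem}
Under any rule,
\begin{gather}
 \E[d_k\mid\cG_k]=\varepsilon_k,\label{w1}\\
 \PP(\text{step $k$ is not regular}\mid\cG_k)
 \leq|1-\zeta_{k-1}^2|^2+d_{k-1}+\varepsilon_k,\label{w2}\\
 \bigl|\E[\sigma_k\mid\cG_k]-\re(\zeta_{k-1}\bar z_{k-1})\bigr|
 \leq\sqrt{\varepsilon_k}.\label{w3}
\end{gather}
\end{Lem}

\begin{proof}
We have $e(c_ku_k)=\zeta_{k-1}\bar z_{k-1}\bar z_k$. So, given $\cG_k$, the
point $z_k^2$ is chosen among the $p_k$-th roots of $\zeta_k$ with probability
$m_k(u_k)^2$, and then its square root $z_k$ is chosen with probability
\[
 \tfrac12\bigl(1+\re(\zeta_{k-1}\bar z_{k-1}\bar z_k)\bigr)
 =\tfrac14\,|1+\zeta_{k-1}\bar z_{k-1}\bar z_k|^2 .
\]
Since $m_k(u_k)^2d_k=|1-\zeta_k|^2/p_k^2$, we get \eqref{w1}. For the square
root that makes the step irregular, the displayed probability is at most
$\frac34(|1-\zeta_{k-1}^2|^2+d_{k-1}+d_k)$, which gives \eqref{w2}. Given
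$z_k^2$, the mean of $\sigma_k$ is $\re(\zeta_{k-1}\bar z_{k-1}\bar z)$, where
$z$ is the square root with $\sg z=1$. As $|z-1|\leq\sqrt{d_k}$, \eqref{w3}
follows from \eqref{w1} and Jensen's inequality.
\end{proof}

\begin{Prop}\label{escape}
Let the system be exceptional, with residue $j$. Let $k_0\equiv j\pmod3$ be
large enough, and take $u_{k_0-1}=1/(2n_{k_0-1})$. Under any rule, with
probability at least $1/2$ we have $\sigma_k=-1$ for infinitely many $k$.
\end{Prop}

\begin{proof}
We have $\zeta_{k_0-1}=-1$, $\sigma_{k_0-1}=1$ and
$d_{k_0-1}=O(1/n_{k_0-1})$. If step $k_0$ is regular, then $\sigma_{k_0}=-1$.

\emph{Case} (E2). Consider the steps $k\geq k_0$ with $k\not\equiv j+1$. For
each of them other than $k_0$, the level $k-1$ is tight. By \eqref{w1} and
\eqref{w2}, the probability that one of these steps is irregular is
$O(\sum_{k\geq k_0-1}1/n_k)$, which is less than $1/2$ for large $k_0$. If all
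of them are regular, then for $k\equiv j$ we have
$\sigma_{k+2}=\sigma_{k+1}\sigma_k$ and
$\sigma_{k+3}=\sigma_{k+2}\sigma_{k+1}=\sigma_k$. So $\sigma_k=-1$ for all
$k\equiv j$.

\emph{Case} (E1). Now all levels are tight. Let $R_k$ be the event that the
steps $k_0,\dots,k$ are regular, with $R_{k_0-1}$ the sure event. On $R_k$, the
signs $\sigma_{k_0-1},\dots,\sigma_k$ follow the pattern $1,-1,-1,1,-1,-1,\dots$.
By \eqref{w1}, $\E[d_k;R_{k-1}]=\E[\varepsilon_k;R_{k-1}]$. For $k\not\equiv j$
this is $O(1/n_k)$. For $k\equiv j$ it is $O(1/n_{k-1})$, because on $R_{k-1}$
we have $\sigma_{k-1}=1$ and hence
$\varepsilon_k\leq|1-z_{k-1}|^2\leq d_{k-1}$. By \eqref{w2},
\[
 \sum_{k\geq k_0}\PP(R_{k-1}\setminus R_k)
 =O\Bigl(\sum_{k\geq k_0-1,\ k\not\equiv j}\frac1{n_k}\Bigr),
\]
which is less than $1/2$ for large $k_0$.
\end{proof}

Call the time $k$ \emph{good} if $h_{k+1}(u_k)\geq1/50$.

\begin{Lem}
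If $n_k\geq4$, then
\begin{equation}\label{w4}
 \PP(k\text{ is good}\mid\cG_k)\geq\varepsilon_k/576 .
\end{equation}
\end{Lem}

\begin{proof}
There are constants $\theta,\theta'$ such that, for
$u\in Y_k\cap[-\frac38,\frac38]$,
\[
 W_k(u)\geq\frac{\varepsilon_k}{4p_k}\cos^2(\theta-\pi u),\qquad
 h_{k+1}(u)\geq\frac1{11}\bigl|\cos(\theta'-\pi(1+b_{k+1}^{-1})u)\bigr|.
\]
The second bound uses Lemma \ref{lower}(i) and the fact that $n_ku$ is constant
modulo $1$ on $Y_k$. Let $a=\lfloor n_k/4\rfloor/n_k\in[\frac16,\frac14]$. There
are at least $n_k/6$ triples $\{u-a,u,u+a\}\subset Y_k$ with
$-\frac18\leq u<\frac18$. By \eqref{cos}, each of the two cosines has modulus at
most $\frac14$ at no more than one point of a triple. So every triple contains a
point where both moduli exceed $\frac14$. A point lies in at most three triples,
so there are at least $n_k/18$ such points. Each has
$h_{k+1}\geq1/44$ and probability at least $\varepsilon_k/(64p_k)$.
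\end{proof}

\begin{Prop}\label{capture}
Suppose that the system is not exceptional. Under the uniform rule and from any
starting point, almost surely there are infinitely many good times.
\end{Prop}

\begin{proof}
Suppose that the event $\Omega$ of having finitely many good times has positive
probability. We show that the system is exceptional. Statements about the path
refer to almost every path in $\Omega$ and to all large $k$.

\emph{Step 1: the structure of the path.} By \eqref{w4}, \eqref{w1} and Lemma
\ref{Levy}, the sum of $\varepsilon_k+d_k$ over the levels with $n_k\geq4$ is
finite. If $n_k=2$, then $|u_k|>3/8$ by Lemma \ref{lower}(ii). Since $b_k=2$,
this gives $|u_{k-1}|<1/4$. Hence $n_{k-1}\geq4$ and
$\varepsilon_k=d_k=|1-z_{k-1}|^2\leq d_{k-1}$. Therefore
$\sum_k(\varepsilon_k+d_k)<\infty$, and in particular $z_k-\sigma_k\to0$.

At a free level, $\E[\zeta_k\mid\cF_{k-1}]=0$, so
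$\E[\varepsilon_k\mid\cF_{k-1}]=4/n_k$. At a tight level with
$\sigma_{k-1}=-1$, we have $\varepsilon_k\geq4/n_k$. Using Lemma \ref{Levy} for
the first sum, we obtain
\begin{equation}\label{sums}
 \sum_{k\text{ free}}\frac1{n_k}<\infty,\qquad
 \sum_{k\text{ tight},\ \sigma_{k-1}=-1}\frac1{n_k}<\infty .
\end{equation}
By \eqref{w2} and Lemma \ref{Levy},
\begin{equation}\label{fib}
 \sigma_k=\sigma_{k-1}\sigma_{k-2}\quad\text{whenever $k-1$ is tight.}
\end{equation}

Suppose that $\sigma_k=1$ or that $k+1$ is free. Then
$g_{k+1}(u_k)\geq1/11$ by Lemma \ref{lower}(i). Since $k$ is not good,
$|\cos\pi(n_k-1-b_{k+1}^{-1})u_k|<11/50$. Moreover $u_k/b_{k+1}\to0$ along
these $k$, because $z_k-\sigma_k\to0$ and because of \eqref{sums}. Hence
\begin{equation}\label{phase}
 \re(\zeta_k\bar z_k)=\cos2\pi(n_k-1)u_k<-\tfrac12
 \quad\text{if $\sigma_k=1$ or $k+1$ is free.}
\end{equation}

\emph{Step 2: finitely many free levels.} By \eqref{fib}, the signs are
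eventually $3$-periodic. They are not eventually all $1$, since
$\zeta_k\bar z_k=z_{k-1}\bar z_k$ would then tend to $1$, contrary to
\eqref{phase}. So there is a residue $j$ such that $\sigma_{k-1}=-1$ for all
large $k\not\equiv j$. By \eqref{sums}, the system is exceptional of type (E1).

\emph{Step 3: infinitely many free levels.} Let $k$ be free. By \eqref{w1},
\eqref{w3} and $\E[\zeta_k\mid\cF_{k-1}]=0$, on the whole probability space
\begin{equation}\label{mean}
 \E[\zeta_k\bar z_k\mid\cF_{k-1}]
 =\E[\zeta_k\sigma_k\mid\cF_{k-1}]+O(n_k^{-1/2})=O(n_k^{-1/2}).
\end{equation}
By \eqref{sums} this tends to $0$. So for large free $k$, the inequality
$\re(\zeta_k\bar z_k)\geq-\frac12$ has conditional probability at least $1/4$.
By Lemma \ref{Levy} and \eqref{phase}, only finitely many free levels are
followed by a free level.

For large free $k$, the levels $k\pm1$ are thus tight. Applying \eqref{phase} at
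$k-1$ gives $\sigma_{k-2}\sigma_{k-1}=-1$, so $\sigma_k=-1$ by \eqref{fib}.
Then \eqref{sums} shows that $n_{k+1}\to\infty$ along the free $k$. By
\eqref{w3} and \eqref{mean}, $\E[\sigma_{k+1}\mid\cF_{k-1}]\to0$ uniformly along
these $k$. So each value of $\sigma_{k+1}$ has conditional probability at least
$1/3$. Lemma \ref{Levy} now gives the following, for any nonrandom signs
$\epsilon_k$ and weights $a_k\in[0,1]$ indexed by the free levels:
\begin{equation}\label{random}
 \sum_k a_k\mathbf 1_{\{\sigma_{k+1}=\epsilon_k\}}<\infty\ \text{ on }\Omega
 \quad\Longrightarrow\quad\sum_k a_k<\infty .
\end{equation}

Let $k'$ be the first free level after the free level $k$. By \eqref{fib}, the
signs $\sigma_k,\dots,\sigma_{k'}$ follow the pattern
\[
 -1,\ \epsilon,\ -\epsilon,\ -1,\ \epsilon,\ -\epsilon,\ \dots,
 \qquad\epsilon=\sigma_{k+1}.
\]
We know that $\sigma_{k'}=-1$. If $3\nmid k'-k$, this excludes one value
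$\epsilon_k$ of $\sigma_{k+1}$. By \eqref{random}, with $a_k=1$ for these $k$
and $a_k=0$ otherwise, this happens only finitely often. Hence all large free
levels lie in one residue class $j$ modulo $3$.

Finally, let $S_k(\epsilon)$ be the sum of $1/n_l$ over those $k<l<k'$ for which
the pattern with parameter $\epsilon$ has the value $-1$ at $l-1$. Every such
$l$ is counted for at least one $\epsilon$. So we can choose $\epsilon_k$ with
$S_k(\epsilon_k)\geq\frac12\sum_{k<l<k'}1/n_l$. By \eqref{sums},
$\sum_kS_k(\sigma_{k+1})<\infty$. Applying \eqref{random} with
$a_k=\min\{1,S_k(\epsilon_k)\}$ shows that $\sum1/n_l$ converges over the tight
levels. It converges over the free levels by \eqref{sums}. So the system is
exceptional of type (E2).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s5}

We first show that every spectrum of a tail defines a rule for the walk.

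\begin{Lem}\label{tree}
Assume \eqref{standing} at all levels from $k\geq2$ on, and let $\Gamma$ be a
spectrum of $\omega_k$. If $n_k=2$, assume also that $\Gamma$ lies in a coset of
$\Z$. Then $\Gamma/b_k$ lies in one coset of $n_k^{-1}\Z$, and its intersection
with each of the $n_k$ cosets of $\Z$ in that coset is a spectrum of
$\omega_{k+1}$.
\end{Lem}

\begin{proof}
The set $\Lambda=\Gamma/b_k$ is a spectrum of
$[\frac12,p_k]*[c_k^{-1},2]*\omega_{k+1}$. The groups of the first two factors
are
\[
 G=\tfrac12\Z,\quad H=\tfrac1{n_k}\Z,\qquad
 G'=\tfrac1{c_k}\Z,\quad H'=\tfrac1{2c_k}\Z .
\]
Since $\gcd(n_k,c_k)=1$, we have $H\cap H'=G$ and $G\cap G'=\Z$. By
\eqref{standing}, every zero of $\widehat\omega_{k+1}$ is a rational number with
$v_2\geq0$.

We claim that any spectrum $\Lambda'$ of $[c_k^{-1},2]*\omega_{k+1}$ lies in a
coset of $H'$. Suppose that $\lambda,\lambda'\in\Lambda'$ and
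$\lambda-\lambda'\notin H'$. Then $v_2(\lambda-\lambda')\geq0$. Lemma
\ref{remove} provides $\lambda''\in\Lambda'$ with
$\lambda''-\lambda\in H'\setminus G'$. The difference $\lambda''-\lambda'$ has
$v_2=-1$ and is not in $H'$, contrary to orthogonality. This proves the claim.

If $n_k=2$, then $\Lambda$ lies in a coset of $H$ by hypothesis. Let
$n_k\geq4$, and suppose that $\Lambda$ meets two cosets of $H$. Take
$\lambda\in\Lambda$ in the first. By Lemma \ref{remove}, take
$\lambda_1,\lambda_2\in\Lambda$ in the second with
$\lambda_1-\lambda_2\in H\setminus G$. Each pair $\{\lambda,\lambda_i\}$ lies in
a transversal for $G\subset H$, so $\lambda-\lambda_i\in H'$ by Lemma
\ref{remove} and the claim. Then $\lambda_1-\lambda_2\in H\cap H'=G$, a
contradiction. The last assertion follows by removing the two factors with Lemma
\ref{remove}, because $G\subset H'$ and $G\cap G'=\Z$.
\end{proof}

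\begin{proof}[Proof of the necessity in Theorem \ref{main2}]
Let $\mu$ be spectral. Then (A1)--(A3) hold by Proposition \ref{necA}. Suppose
that the system is exceptional, with residue $j$. Then $n_k=2<b_k$ only finitely
often, so \eqref{standing} holds for large $k$ by Lemma \ref{eventually}. Take a
large $k_0\equiv j$, so that $n_{k_0-1}\geq4$. By Lemma \ref{remove},
$\omega_{k_0-1}$ is spectral. By Lemma \ref{tree} and a translation,
$\omega_{k_0}$ has a spectrum $\Gamma\subset\Z$.

Put $t=1/(2n_{k_0-1})$, and attach to $\lambda\in\Gamma$ the path
\[
 u_k(\lambda)=(t+\lambda)B_{k_0-1}/B_k\pmod1,\qquad k\geq k_0-1 .
\]
Consider the $\lambda$ whose paths share a given initial segment up to time
$k-1$. By Lemma \ref{tree} and induction, the real numbers
$(t+\lambda)B_{k_0-1}/B_{k-1}$ form a spectrum of $\omega_k$ lying in a coset of
$\Z$, and the values $u_k(\lambda)$ fill exactly one coset $Y_k$. This defines a
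deterministic rule. By \eqref{hrec}, the path of $\lambda$ has probability
$h_{k_0}(t+\lambda)^2$ under this rule. Distinct $\lambda$ have distinct paths,
and their probabilities add up to $Q_{\Gamma,\omega_{k_0}}(t)=1$. Since
$u_k(\lambda)\to0$ for every $\lambda$, almost surely $\sigma_k=1$ for all large
$k$. This contradicts Proposition \ref{escape}.
\end{proof}

For the converse, assume (A1)--(A3) and $s_k\to\infty$. Give $\tau_k$ the key
$s_k$ and $\eta_k$ the key $V_k-\frac12$. List the factors by increasing key,
breaking ties by increasing level, as
\[
 \alpha_i=[x_i,N_i],\qquad i=1,2,\dots,
\]
with groups $G_i\subset H_i$. By \eqref{relations} and (A1)--(A3), we have
$\alpha_i\prec\alpha_r$ whenever $i<r$. Put $K_0=\R$ and
$K_r=G_1\cap\dots\cap G_r$. For $r\geq2$ and a prime $q\mid N_r$, a generator of
$K_{r-1}$ has $q$-adic valuation $\max_{i<r}v_q(x_i)\leq v_q(x_r/N_r)$. Hence
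$H_r\subset K_{r-1}+G_r$, and for all $r\geq1$,
\begin{equation}\label{onto}
 (K_{r-1}\cap H_r)/K_r\cong H_r/G_r .
\end{equation}
Call a set \emph{adapted} if each of its nonzero differences lies in
$K_{r-1}\cap(H_r\setminus G_r)$ for some $r$. Adapted sets are orthogonal for
$\nu$. The next lemma is a variant of the equi-positivity argument of
\cite{DHL,AFL}, with spectra arranged in trees as in \cite{DHS}.

\begin{Lem}\label{greedy}
Suppose that there are $c>0$ and infinitely many $r$ with the following
property: for every $t\in\R$ there is a finite adapted set $F\subset K_r$ such
that
\begin{equation}\label{tail}
 \sum_{\lambda\in F}\prod_{i>r}|\widehat\alpha_i(t+\lambda)|^2\geq c .
\end{equation}
Then $\nu$ is spectral.
\end{Lem}

\begin{proof}
Let $F_0$ be a finite adapted set, let $t\in\R$, and put
$\beta=Q_{F_0,\nu}(t)$. We enlarge $F_0$ to a finite adapted set $F_1$ with
$Q_{F_1,\nu}(t)\geq\beta+c(1-\beta)/2$. We may assume that $\beta<1$.

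Build a tree whose nodes of depth $r$ are cosets of $K_r$, with root $\R$. In a
node of depth $r-1$ choose a point $\lambda$, taken from $F_0$ if possible. The
children of the node are the $N_r$ cosets of $K_r$ in
$\lambda+(K_{r-1}\cap H_r)$. Because $F_0$ is adapted, each of its points lies
in a node of every depth. The function
$\Phi_r=\prod_{i\leq r}|\widehat\alpha_i|^2$ is $K_r$-periodic. By
\eqref{onto}, the weights $\Phi_r(t+C)$ of the nodes $C$ of depth $r$ add up to
$1$.

Since $\Phi_r\to|\widehat\nu|^2$ pointwise, we can choose $r$ as in the
hypothesis so that $\sum_{\lambda\in F_0}\Phi_r(t+\lambda)\leq(1+\beta)/2$. The
nodes of depth $r$ that miss $F_0$ then have total weight at least
$(1-\beta)/2$. In each such node $\lambda_C+K_r$, add the set $\lambda_C+F$,
where $F$ is given by the hypothesis for $t+\lambda_C$. The resulting set $F_1$
is as required.

Start from $\{0\}$ and repeat this step along a sequence of $t$ in which every
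rational number occurs infinitely often. The union $\Lambda$ of the sets
obtained is orthogonal, and $Q_{\Lambda,\nu}=1$ on $\mathbb Q$. By Theorem
\ref{JP}, it is a spectrum.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main2}]
We verify the hypothesis of Lemma \ref{greedy}. Note that $B_{k-1}\Z\subset G_i$
whenever $\alpha_i$ has level less than $k$.

\emph{Case 1: $n_k=2<b_k$ only finitely often.} By Lemma \ref{eventually},
\eqref{standing} holds for large $k$. So $s_k=V_k$ is eventually strictly
increasing. For large $k_0$, the factors of level less than $k_0$ are
$\alpha_1,\dots,\alpha_r$ for some $r$, and they are followed by
$\eta_{k_0},\tau_{k_0},\eta_{k_0+1},\tau_{k_0+1},\dots$.

Given $t$, start the walk at $t/B_{k_0-1}$. By Proposition \ref{capture}, there
is $k_1$ such that, under the uniform rule, a good time occurs in $[k_0,k_1]$
with probability at least $1/2$. Up to time $k_1$ the uniform rule is an average
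of deterministic rules, so the same is true for some deterministic rule. Use
that rule, and stop at the first good time $k\leq k_1$. To each stopped path
attach
\[
 \lambda=B_ku_k-t\in B_{k_0-1}\Z\subset K_r .
\]
Then $(t+\lambda)/B_l\equiv u_l\pmod1$ for $k_0\leq l\leq k$. By \eqref{hrec},
the term of $\lambda$ in \eqref{tail} is the probability of the path multiplied
by $h_{k+1}(u_k)^2\geq1/2500$.

If two stopped paths first differ at time $l$, then
$(\lambda-\lambda')/B_l\in n_l^{-1}\Z\setminus\Z$. So $\lambda-\lambda'$ lies in
$B_{l-1}\Z$, and it is either a zero of $\widehat\eta_l$, or a period of
$|\widehat\eta_l|$ and a zero of $\widehat\tau_l$. Hence these $\lambda$ form an
adapted set, and \eqref{tail} holds with $c=1/5000$.

\emph{Case 2: $n_k=2<b_k$ infinitely often, and $v_2(c_k)\leq M$ for all $k$.}
The $s_k$ are distinct integers with $s_k\geq V_k-M\geq-M$, so $s_k\to\infty$.
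Take a large $k$ with $n_k=2<b_k$, and let $\alpha_{r+1}$ be the first factor of
level at least $k$. Then $r\to\infty$ as $k\to\infty$. The key of
$\alpha_{r+1}$ is at least $V_k-M-\frac12$. If a factor of level $2\leq l<k$
comes after it, then $V_l\geq V_k-M$, and so $V_k-2M\leq s_l\leq V_k$. By (A1),
at most $4M+3$ factors of level less than $k$ come after $\alpha_r$.

Given $t$, start with $\lambda=0$ and treat these factors $\alpha_i$ in
increasing order of $i$. By \eqref{onto}, we can add to $\lambda$ an element of
$K_{i-1}\cap H_i$ so that $t+\lambda$ is within $x_i/(2N_i)$ of $G_i$. Then
$|\widehat\alpha_i(t+\lambda)|\geq2/\pi$, and the factors already treated are
not affected. Finally, by Lemma \ref{lower}(iii), add an element of $B_{k-1}\Z$
so that $h_k((t+\lambda)/B_{k-1})\geq1/120$. Now $\lambda\in K_r$, and
$F=\{\lambda\}$ satisfies \eqref{tail} with $c=120^{-2}(2/\pi)^{8M+6}$.

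If $\{b_k\}$ is bounded, then $\{c_k\}$ is bounded and the system is not
exceptional. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, it suffices to show that (A1)--(A3) are equivalent to
\eqref{div} when all $p_k>1$. Assume (A1)--(A3), and let $k\geq2$. By (A2),
$p_k\mid b_k$. If $b_k$ were odd, then $s_k<V_k$, and (A3) would give
$p_k\mid c_k/2$, which contradicts $\gcd(b_k,c_k)=1$. So $b_k$ is even, $c_k$ is
odd and $s_k=V_k$. For $k\geq3$, (A3) now gives $p_k\mid c_{k-1}b_k/2$. Hence
$v_2(n_k)\leq v_2(b_k)$, and $n_k\mid b_k$.

Conversely, \eqref{div} makes $s_k=V_k$ strictly increasing, and gives (A1) and
(A2). If $s_k<V_l$, then $l>k\geq2$. In that case $c_kB_l/(2B_k)$ is a multiple
of $b_l/2$, and hence of $p_l$.
\end{proof}

\begin{Rem}\label{rem-lag}
The converse in Theorem \ref{main2} needs some hypothesis. Let $n_k=2$ and
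$b_k=2^k+1$. Then $s_k=-k$, (A1)--(A3) hold, and the system is not exceptional.
The zero set of $\widehat\mu$ is the union of the sets
$Z_k=2^{-k-1}B_k(2\Z+1)$, $k\geq2$, and $v_2=-k-1$ on $Z_k$. Suppose that a
spectrum contains $0$ and $\lambda\neq0$. By Lemma \ref{remove}, it contains a
point $\lambda_k\in Z_k$ for every $k$. For large $k$ we have
$v_2(\lambda_k-\lambda)=-k-1$, so $\lambda_k-\lambda\in Z_k$ and
$\lambda\in2^{-k}B_k\Z$. This is impossible because $2^{-k}B_k\to\infty$.
\end{Rem}

\section{Proof of Theorem \ref{main3}}\label{s6}

Let $n\geq3$ be odd. For a measure $\omega$, let $T_n\omega$ be the average of
its images under the maps $x\mapsto(-1)^d(x+d)$, $d\in D_n$. Put
$\widetilde\omega(u)=e(-u/2)\widehat\omega(u)$, which is the Fourier transform
of a translate of $\omega$. Summing over even and odd digits gives
\begin{equation}\label{odd1}
 \widehat{T_n\omega}(u)=A_n(u)\re w+iA_n^*(u)\im w,\qquad
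 w=e(nu/2)\,\widetilde\omega(u),
\end{equation}
where
\[
 A_n(u)=\frac{\sin\pi nu}{n\sin\pi u},\qquad
 A_n^*(u)=\frac{\cos\pi nu}{n\cos\pi u}.
\]
In this section $G=\frac12\Z$ and $H=\frac1{2n}\Z$. The product $A_nA_n^*$
vanishes exactly on $H\setminus G$. At a point of this set exactly one of the
two functions vanishes: $A_n$ if $w=\pm\widetilde\omega(u)$ is forced by
$nu\in\Z$, and $A_n^*$ if $nu\in\frac12+\Z$, where $w=\pm i\widetilde\omega(u)$.
Therefore
\begin{equation}\label{oddzero}
 \widehat{T_n\omega}(u)=0\iff\widetilde\omega(u)=0,\ \text{ or }\
 u\in H\setminus G\text{ and }\widetilde\omega(u)\in\R .
\end{equation}

Fix $u_0\in\R$ and put $u_a=u_0+a/n$ for $a\in D_n$. The sets $u_a+G$ are the
cosets of $G$ in $u_0+H$, and $\sum_aA_n(u_a)^2=\sum_aA_n^*(u_a)^2=1$. A shift
by $\frac12$ interchanges $A_n$ and $A_n^*$ up to a common sign, and multiplies
$e(nu/2)$ by $\pm i$. So for $u\in u_a+G$, \eqref{odd1} becomes
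\begin{equation}\label{odd2}
 \widehat{T_n\omega}(u)=\kappa\bigl(A_n(u_a)x+iA_n^*(u_a)y\bigr),\qquad
 x+iy=e(nu_0/2)\,\widetilde\omega(u),
\end{equation}
with $x,y$ real and $\kappa\in\{\pm1,\pm i\}$.

\begin{Lem}\label{oddremove}
Let $\Lambda$ be a spectrum of $T_n\omega$.
\begin{enumerate}[(i)]
\item For every transversal $\cS$, the set $\Lambda\cap\cS$ is a spectrum of
$\omega$. If $\Lambda$ meets a coset of $H$, then it meets every coset of $G$
contained in it.
\item Let $X$ be a coset of $H$, let $\xi\in\mathbb C$, and write
$\xi\widetilde\omega(\lambda)=x_\lambda+iy_\lambda$. The sums of $x_\lambda^2$,
of $x_\lambda y_\lambda$ and of $y_\lambda^2$ over $\lambda\in\Lambda\cap C$ are
the same for all cosets $C\subset X$ of $G$.
\end{enumerate}
\end{Lem}

\begin{proof}
Work in $L^2$ of the translate of $\omega$ whose Fourier transform is
$\widetilde\omega$, so that
$\langle e_\lambda,e_t\rangle=\widetilde\omega(\lambda-t)$. We also regard it as
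a real Hilbert space with inner product $\re\langle\cdot,\cdot\rangle$, and
write $P$ for orthogonal projections. For $Y\subset\R$, let $R_Y$ be the closed
real span of $\{e_\lambda:\lambda\in\Lambda\cap Y\}$. By \eqref{oddzero}, all
inner products between the $e_\lambda$, $\lambda\in\Lambda$, are real. So $R_Y$
and $iR_Y$ are orthogonal over $\R$, and $U_Y=R_Y+iR_Y$ is the closed complex
span. Also by \eqref{oddzero}, the spaces $U_X$ of distinct cosets $X$ of $H$
are orthogonal, and for a coset $C$ of $G$ the vectors $e_\lambda$,
$\lambda\in\Lambda\cap C$, form an orthonormal basis of $R_C$.

Fix $t$ and a coset $X=\lambda_X+H$ that meets $\Lambda$. Put $u_0=\lambda_X-t$,
$f=e(-nu_0/2)e_t$ and $C_a=\lambda_X+a/n+G$. For $u=\lambda-t$, the numbers $x$
and $y$ in \eqref{odd2} are the real inner products of $f$ with $e_\lambda$ and
$-ie_\lambda$. Hence
\begin{align*}
 \sum_{\lambda\in\Lambda\cap X}|\widehat{T_n\omega}(\lambda-t)|^2
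 &=\sum_{a\in D_n}\Bigl(A_n(u_a)^2\|P_{R_{C_a}}f\|^2
   +A_n^*(u_a)^2\|P_{iR_{C_a}}f\|^2\Bigr)\\
 &\leq\|P_{R_X}f\|^2+\|P_{iR_X}f\|^2=\|P_{U_X}e_t\|^2 .
\end{align*}
On summing over $X$, the left side gives $1$ and the right side gives at most
$1$. So equality holds throughout. If $t\notin\Lambda+H$, all the weights are
positive. For such $t$ we get $P_{U_C}e_t=P_{U_X}e_t$ for all $C\subset X$, and
$e_t\in\bigoplus_XU_X$. These $e_t$ span a dense subspace, because only
countably many $t$ are excluded. Thus $U_C=U_X$, hence $R_C=R_X$, and
$\bigoplus_XU_X$ is the whole space. This proves (i).

In (ii), $x_\lambda$ and $y_\lambda$ are the values at $e_\lambda$ of two
bounded real-linear functionals on $R_X$. The assertion is Parseval's identity
in the orthonormal bases $\{e_\lambda:\lambda\in\Lambda\cap C\}$ of $R_X$.
\end{proof}

\begin{Prop}\label{twoodd}
Let $n,n'\geq3$ be odd, let $b>0$ be real, and suppose that
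$\widehat\omega(bv)=\widehat{T_{n'}\omega'}(v)$ for all $v$. If $T_n\omega$ is
spectral, then $b$ is rational and $n$ divides its denominator.
\end{Prop}

\begin{proof}
Let $\Lambda\ni0$ be a spectrum of $T_n\omega$. Put $C=\frac1n+\frac12\Z$, and
choose a transversal $\cS$ with $\cS\cap H=C$. By Lemma \ref{oddremove}(i),
$\Gamma=(\Lambda\cap\cS)/b$ is a spectrum of $T_{n'}\omega'$. For $v\in\Gamma$,
apply \eqref{oddzero} to the nonzero difference $bv-0$. It shows that
\begin{equation}\label{real}
 e(-bv/2)\,\widehat{T_{n'}\omega'}(v)\in\R,\qquad\text{and}\qquad
 \widehat{T_{n'}\omega'}(v)\neq0\ \Longrightarrow\ bv\in C .
\end{equation}
Since $Q_{\Gamma,T_{n'}\omega'}(0)=1$, there is $v_0\in\Gamma$ with
$\widehat{T_{n'}\omega'}(v_0)\neq0$. In particular,
$\widetilde{\omega'}(v_0)\neq0$.

We claim that $v_0\in\frac1{2n'}\Z$. Suppose not. Put $v_a=v_0+a/n'$ for
$a\in D_{n'}$. Then $A_{n'}(v_a)$ and $A_{n'}^*(v_a)$ are nonzero, and the
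ratios
\[
 r_a=A_{n'}(v_a)/A_{n'}^*(v_a)=\tan(\pi n'v_0)\cot(\pi v_a)
\]
are $n'\geq3$ distinct real numbers. For $v\in\Gamma\cap(v_a+G)$, write
$e(n'v_0/2)\widetilde{\omega'}(v)=x_v+iy_v$. If this number is nonzero, then
$bv\in C$ by \eqref{odd2} and \eqref{real}, so $e(-bv)=\pm e(-1/n)$. Squaring
the real number in \eqref{real}, we obtain in all cases
$e(-1/n)(r_ax_v+iy_v)^2\in\R$. That is,
\[
 r_a^2x_v^2-2\cot(2\pi/n)\,r_ax_vy_v-y_v^2=0 .
\]
Sum this over $v\in\Gamma\cap(v_a+G)$. By Lemma \ref{oddremove}(ii), applied to
$\Gamma$, the three sums do not depend on $a$. We obtain a polynomial of degree
at most two with $n'$ distinct roots $r_a$, so its coefficients vanish. Thus
$\sum x_v^2=\sum y_v^2=0$, contrary to $\widetilde{\omega'}(v_0)\neq0$. This
proves the claim.

By the claim and Lemma \ref{oddremove}(ii), there is $v\in\Gamma\cap\frac12\Z$
with $\widetilde{\omega'}(v)\neq0$. Then $\widehat{T_{n'}\omega'}(v)\neq0$ by
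\eqref{oddzero}, and so $bv\in C$. Hence $b=(2+ln)/(l'n)$ for some integers
$l,l'$. Since $2+ln$ is coprime to $n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) The measure $\mu$ is a dilate of $T_{n_1}\mu_2$, and
$\widehat\mu_2(b_2v)=\widehat{T_{n_2}\mu_3}(v)$. Since $b_2$ is an integer,
Proposition \ref{twoodd} shows that $\mu$ is not spectral.

(ii) Let $\omega$ be the self-similar measure and put $b=\rho^{-1}$. Then
$\widehat\omega(bv)=\widehat{T_n\omega}(v)$. Suppose that $T_n\omega$ has a
spectrum $\Lambda\ni0$. By Proposition \ref{twoodd}, $b$ is rational and
$v_q(b)<0$ for a prime $q\mid n$. Since $b>1$, there is also a prime $q'$ with
$v_{q'}(b)>0$. Iterating \eqref{oddzero} shows that every zero of
$\widehat{T_n\omega}$ lies in $b^lH$ for some $l\geq0$.

Apply Lemma \ref{oddremove}(i) repeatedly, with transversals containing $0$. For
each $k\geq0$ we find that $b^{-k}\Lambda$ contains a spectrum of $T_n\omega$
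containing $0$. By the same lemma, $\Lambda$ contains a point
$\lambda_k\in b^k(\frac1n+\frac12\Z)$. For $k\geq1$,
\[
 v_q(\lambda_k-\lambda_0)=v_q(\lambda_k)=kv_q(b)-v_q(n).
\]
So $\lambda_k-\lambda_0\in b^lH$ with $l\geq k$. It follows that
$v_{q'}(\lambda_0)\geq kv_{q'}(b)-v_{q'}(2n)$ for every $k$. This is impossible,
since $\lambda_0\neq0$.
\end{proof}

\begin{Rem}
In Theorem \ref{main3}(i), it is not enough that $n_1$ be odd. Let $n_1=b_1=3$
and $n_k=b_k=2$ for $k\geq2$. Then $\mu_2$ is uniform on $[-\frac12,0]$, and
$\mu$ is a dilate of the uniform measure on $[-1,0]\cup[\frac32,2]$. This set is
a fundamental domain of $\frac32\Z$, so $\mu$ is spectral.
\end{Rem}

\end{document}
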